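# A short proof, with a rate, of Brenier's rearrangement approximation of a Navier–Stokes model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenier proved that a one-dimensional compressible Navier–Stokes system is the limit of a scheme that adds a deterministic oscillation to the particle positions and then sorts them. We give a short proof by comparing the scheme directly with the smooth solution. The truncation error has a small primitive, and the global error in the positions has bounded variation because it is a difference of monotone maps. One integration by parts and Gronwall's lemma then give convergence, with a rate.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$ and $I(a)=a$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$. Fix $\varepsilon,\lambda>0$ and a smooth function $F$ with $F'$ bounded and $F(0)=0$. The unknown is $w=(\xi,Z)$, which is 1-periodic in $a$. Put $X=I+\xi$ and
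$$
f(w)=(f_1(w),f_2(w))=\big(\lambda\xi+Z,\ F(\xi)-\lambda^2\xi-\lambda Z\big).
$$
The map $f$ is globally Lipschitz. The system studied in [1] is
$$
\partial_t\xi=f_1(w)-\varepsilon\,\partial_a\Big(\frac1{X_a}\Big),\qquad \partial_tZ=f_2(w). \tag{1}
$$
For $F=0$, this is the material form of the Navier–Stokes equations with pressure $\lambda\varepsilon\rho$ and viscosity $\varepsilon\rho$. A linear $F$ gives the Navier–Stokes–Poisson system.

Let $N$ be 1-periodic, equal to $-1$ on $(0,\frac12)$ and to $+1$ on $(\frac12,1)$. Given a time step $h>0$ and a positive integer $1/r$, put
$$
\sigma=\sqrt{2\varepsilon h},\qquad N_r(a)=N(a/r).
$$
Brenier's scheme $w_{n+1}=Sw_n$ is
$$
X_{n+1}=\big(X_n+hf_1(w_n)+\sigma N_r\big)^\sharp,\qquad Z_{n+1}=Z_n+hf_2(w_n), \tag{2}
$$
where $\sharp$ is the non-decreasing rearrangement (Section 2). Let $w^h(t)$ be the piecewise linear interpolant with $w^h(nh)=w_n$.

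**Theorem.** *Let $w_0=(\xi_0,Z_0)$ be smooth and 1-periodic, with $\min X_0'>0$. Then (1) has a unique smooth solution $w$ on $[0,\infty)\times\mathbb T$ with $X_a>0$ and $w(0)=w_0$. For every $T$ there are $C,h_0>0$ such that, for all $h\le h_0$ and all positive integers $1/r$,*
$$
\sup_{t\le T}\|w^h(t)-w(t)\|^2\le C\Big(h+\frac{r^2}{h}\Big). \tag{3}
$$
*If $r\le\sqrt h$, the same bound holds for $\sup_{t\le T}\|w^h(t)-w(t)\|_\infty^3$.*

*In particular, if $r=O(h)$, or merely $r=o(\sqrt h)$, the entire family $w^h$ converges to $w$ uniformly on $[0,T]\times\mathbb T$ as $h\to0$.*

### Previous results

Convergence for $r=O(h)$, without a rate, is the main theorem of Brenier [1]. In the arXiv version it is Theorem 1.1 for $F=0$ and Theorem 4.1 for general $F$. His is the only proof I know. It has five stages:

1. sup-norm and approximate Lipschitz estimates for the discrete solution;
2. weak consistency for the associated measures;
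3. compactness of the discrete solutions, through a convergence criterion from optimal transport;
4. a Fourier and Sobolev bootstrap showing that every limit is smooth;
5. identification and uniqueness of the limit, using reformulations of (1) as a coupled viscous conservation law and as a subdifferential inclusion.

Rates are known for related particle approximations of viscous scalar conservation laws driven by independent Brownian motions; see Bencheikh and Jourdain [2] and the work of Bossy discussed there. Those results do not cover the deterministic scheme (2).

### What is new

We replace these stages by a one-step expansion for a *smooth* map (Section 3) and one Gronwall inequality (Section 4). The proof of (3) needs no a priori estimate on the discrete solution. It uses only that $X_n$ is non-decreasing, which holds by definition. No limit of the scheme has to be extracted, regularised or identified. The smooth solution is constructed in Section 5 from the maximum principle and textbook linear theory. No result of [1] is used.

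The error bounds also appear to be new. The range $r=o(\sqrt h)$ is wider than stated in [1], although the consistency computation there would allow it too. Section 6, which is not needed for the Theorem, treats every bounded $N$ of mean 0 and variance 1. That case is announced in the abstract of [1], whose proof treats the binary $N$.

The framework is the classical "stability plus consistency" argument [3]. Measuring the truncation error in a weaker norm than the global error is a familiar device for difference schemes [4, 5]. The stability of (2) and the passage to inverse functions come from [1]. The new observation is that monotonicity supplies, at no cost, exactly the bound dual to the norm in which (2) is consistent.

## 2. The rearrangement

Let $Y-I$ be measurable and 1-periodic, with $|Y-I|\le K$. Its distribution function is
$$
u_Y(x)=\big|\{a\ge-k:\ Y(a)\le x\}\big|-k,
$$
which does not depend on $k$ once $k\ge K-x$. This function is non-decreasing, and $u_Y-I$ is 1-periodic and bounded by $K$. The rearrangement is its generalised inverse,
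$$
Y^\sharp(a)=\inf\{x:\ u_Y(x)\ge a\}.
$$
Thus $Y^\sharp$ is non-decreasing, $Y^\sharp-I$ is 1-periodic, and $u_{Y^\sharp}=u_Y$.

**Lemma 1** (classical). $\|Y^\sharp-\tilde Y^\sharp\|\le\|Y-\tilde Y\|$.

*Proof.* On a bounded interval, non-decreasing rearrangement is non-expansive in $L^2$. Indeed, it preserves $L^2$ norms and does not decrease the integral of a product [6, Theorem 378].

Take $K$ valid for both maps. The rearrangement of $Y|_{[-k,k]}$ is the generalised inverse of $x\mapsto|\{a\in[-k,k]:Y(a)\le x\}|-k$, and this function equals $u_Y$ for $|x|\le k-K$. So that rearrangement equals $Y^\sharp$ for $|a|<k-2K$. Hence
$$
\int_{|a|<k-2K}|Y^\sharp-\tilde Y^\sharp|^2\le\int_{|a|<k}|Y-\tilde Y|^2 .
$$
Divide by $2k$ and let $k\to\infty$. ∎

If $L$ is the Lipschitz constant of $f$, Lemma 1 gives the stability estimate
$$
\|Sw-S\tilde w\|\le(1+Lh)\,\|w-\tilde w\|. \tag{4}
$$

*Normalisation.* In [1], $Y^\sharp$ is described as the non-decreasing map with the same law modulo 1 as $Y$. This leaves a translation in $a$ free. Ours is the only choice that fixes non-decreasing maps and is non-expansive, as [1] requires. Indeed, comparison with $I+c$ as $c\to\pm\infty$ shows that any such choice preserves $\int_0^1Y$, and this determines the translation.

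## 3. One step applied to a smooth map

We use one elementary fact about the Legendre transform $U^*(a)=\sup_x\,(ax-U(x))$. If $U$ is a primitive of a non-decreasing function $u$ with $u-I$ bounded, then $U^*$ is a primitive of the generalised inverse of $u$.

**Lemma 2.** *Let $W-I\in C^3(\mathbb T)$, $W'>0$ and $0<\sigma\le1$. Then, almost everywhere,*
$$
(W+\sigma N_r)^\sharp=W-\frac{\sigma^2}{2}\Big(\frac1{W'}\Big)'+R',\qquad \|R\|_\infty\le C(\sigma^4+r^2),
$$
*with $R$ Lipschitz and 1-periodic. The constant depends only on upper bounds for $\|W'\|_{C^2}$ and $\|1/W'\|_\infty$.*

*Proof.* Let $u=W^{-1}$ and let $U$ be a primitive of $u$. Since $N$ has mean zero, $N_r=P''$ for an $r$-periodic function $P$ with $|P|\le r^2$.

*Step 1: the distribution function.* Put $a_\pm=u(x\pm\sigma)$. The inequality $W(a)+\sigma N_r(a)\le x$ holds for $a<a_-$ and fails for $a>a_+$. In between, it holds exactly where $N_r=-1$. So the distribution function of $W+\sigma N_r$ is
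$$
\hat u(x)=a_-+\int_{a_-}^{a_+}\frac{1-N_r}{2}\,da=\frac{a_++a_-}{2}-\frac{P'(a_+)-P'(a_-)}{2}. \tag{5}
$$
It has the primitive
$$
\hat U(x)=\frac{U(x+\sigma)+U(x-\sigma)}{2}-\frac12\int_{x-\sigma}^{x+\sigma}P'(u(y))\,dy .
$$
In the last integral, substitute $y=W(a)$ and integrate by parts. Since $a_+-a_-\le2$, it equals
$$
\int_{a_-}^{a_+}P'W'\,da=\big[PW'\big]_{a_-}^{a_+}-\int_{a_-}^{a_+}PW''\,da=O(r^2).
$$
As $U''''=u'''$ is bounded, Taylor's formula gives, uniformly on $\mathbb R$,
$$
\hat U=U+\frac{\sigma^2}{2}u'+O(\sigma^4+r^2). \tag{6}
$$

*Step 2: the Legendre transform.* Fix $a$ and write $x=W(a)+y$. With $c=\frac12\min u'>0$, we have
$$
ax-U(x)\le U^*(a)-cy^2,\qquad \Big|u'(x)-\frac1{W'(a)}\Big|\le C|y|,
$$
with equality in both at $y=0$. Since $\sup_y\,(C\sigma^2|y|-cy^2)=O(\sigma^4)$, it follows from (6) that
$$
R:=\hat U^*-U^*+\frac{\sigma^2}{2W'}=O(\sigma^4+r^2)\quad\text{uniformly on }\mathbb R .
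$$
Differentiate, using $(\hat U^*)'=(W+\sigma N_r)^\sharp$ and $(U^*)'=W$. This gives the stated identity, which shows that $R'$ is bounded and 1-periodic. Since $R$ is bounded, it is 1-periodic too. ∎

*Remark.* The remainder $R'$ itself is not small enough for the usual argument. For $W=I$ and $2\sigma/r\in\frac12+\mathbb Z$, formula (5) gives $\|R'\|_{L^1}=r/8$. When $r$ is comparable to $h$, the sum of $T/h$ such norms does not tend to zero.

## 4. The error estimate

Let $w$ be any smooth solution of (1) on $[0,T]\times\mathbb T$ with $X_a>0$ and $w(0)=w_0$. Constants may depend on $w$, $T$ and the coefficients of (1), but not on $h$, $r$ or $n$. We take $h$ small and put $t_n=nh$. The global error and the truncation error are
$$
d_n=w_n-w(t_n),\qquad \tau_n=S\,w(t_n)-w(t_{n+1}).
$$

**Truncation error.** Apply Lemma 2 to $W=X(t_n)+hf_1(w(t_n))$. Its hypotheses hold uniformly for small $h$. By (1) and Taylor's formula,
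$$
X(t_{n+1})=W-\varepsilon h\,(1/W')'+O(h^2),\qquad Z(t_{n+1})=Z(t_n)+hf_2(w(t_n))+O(h^2).
$$
Since $\sigma^2/2=\varepsilon h$, we obtain
$$
\tau_n=(R_n',0)+O(h^2),\qquad \|R_n\|_\infty\le C(h^2+r^2), \tag{7}
$$
where $O(h^2)$ is in the sup norm.

**Integration by parts.** The first component of $d_{n+1}$ is $D=X_{n+1}-X(t_{n+1})$. Both of these maps are non-decreasing and increase by 1 over a period. So $dD$ is a difference of two probability measures on $\mathbb T$, and
$$
|\langle R_n',D\rangle|=\Big|\int_{\mathbb T}R_n\,dD\Big|\le2\|R_n\|_\infty . \tag{8}
$$

**Gronwall's lemma.** We have $d_{n+1}-\tau_n=Sw_n-Sw(t_n)$, so (4) gives $\|d_{n+1}-\tau_n\|\le(1+Lh)\|d_n\|$. Expand the square, drop $\|\tau_n\|^2$, and use (7) and (8):
$$
\begin{aligned}
\|d_{n+1}\|^2&\le(1+Lh)^2\|d_n\|^2+2\langle\tau_n,d_{n+1}\rangle\\
&\le(1+Lh)^2\|d_n\|^2+C(h^2+r^2)+Ch^2\|d_{n+1}\|.
\end{aligned}
$$
The last term is at most $h\|d_{n+1}\|^2+C^2h^3$. Therefore
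$$
\|d_{n+1}\|^2\le(1+Ch)\|d_n\|^2+C(h^2+r^2).
$$
Since $d_0=0$, we conclude that
$$
\|d_n\|^2\le CE\quad\text{for }t_n\le T,\qquad\text{where }E=h+r^2/h. \tag{9}
$$

**The sup norm.** Suppose $r\le\sqrt h$, so that $E\le2$. Let $D=X_n-X(t_n)$ and $\Lambda=\max X_a$. Then $D+\Lambda I$ is non-decreasing. So if $|D(a)|=\mu$, then $|D|\ge\mu/2$ on an interval of length $\mu/(2\Lambda)$ on one side of $a$. By (9),
$$
\mu^2\min\{1,\mu/(2\Lambda)\}\le CE,
$$
whence $\|D\|_\infty\le CE^{1/3}$.

By (2) and (7), the numbers $z_n=\|Z_n-Z(t_n)\|_\infty$ then satisfy $z_0=0$ and
$$
z_{n+1}\le(1+Ch)z_n+ChE^{1/3}+Ch^2 .
$$
Hence
$$
\|d_n\|_\infty\le CE^{1/3}\quad\text{for }t_n\le T. \tag{10}
$$

## 5. The smooth solution

It remains to construct $w$ on $Q=[0,T]\times\mathbb T$. This step does not involve the scheme. Maximum principles have been used for related Navier–Stokes systems, for instance by Haspot [7]. Here a single one gives every bound we need.

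For non-integer $l>0$, let $\mathcal H^l=C^{l/2,\,l}(Q)$ be the parabolic Hölder space. We use two textbook theorems.

* **Linear Schauder theory** [8, Chapter IV, Theorem 5.1]. Let $A,g\in\mathcal H^l$, $\min A>0$ and $y_0\in C^\infty(\mathbb T)$. Then the problem $y_t=Ay_{aa}+g$, $y(0)=y_0$ has a unique solution in $\mathcal H^{l+2}$. Its norm is bounded in terms of $l$, $T$, $y_0$, $\min A$ and the $\mathcal H^l$ norms of $A$ and $g$. (The theorem is stated on the line; periodicity follows from uniqueness.)
* **Leray–Schauder theorem** [9, Theorem 11.3]. A continuous compact map $\Phi$ of a Banach space into itself has a fixed point if the solutions of $\xi=s\Phi(\xi)$, $0\le s\le1$, form a bounded set.

**Lemma 3.** *System (1) has a smooth solution on $Q$ with $X_a>0$ and $w(0)=w_0$.*

*Proof.* Let $m=\min X_0'\in(0,1]$. For a number $\delta\in(0,m]$ to be fixed below, choose a smooth $\phi:\mathbb R\to\mathbb R$ with $\phi'>0$ and $\phi(p)=-\varepsilon/p$ for $p\ge\delta$.

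*Step 1: the map.* For $\eta\in\mathcal H^{3/2}$, put
$$
Z[\eta](t)=e^{-\lambda t}Z_0+\int_0^te^{-\lambda(t-t')}\big(F(\eta)-\lambda^2\eta\big)(t')\,dt',
$$
and let $\Phi(\eta)=y$ solve the linear problem
$$
y_t=\phi'(1+\eta_a)\,y_{aa}+\lambda\eta+Z[\eta],\qquad y(0)=\xi_0 .
$$
By Schauder theory, $\Phi$ maps bounded sets of $\mathcal H^{l+1}$ to bounded sets of $\mathcal H^{l+2}$ for $l=\frac12,\frac32,\dots$. In particular it is compact on $\mathcal H^{3/2}$. It is also continuous: if $\eta_k\to\eta$, every limit point of $\Phi(\eta_k)$ solves the problem that defines $\Phi(\eta)$.

Suppose $\xi=s\Phi(\xi)$ with $0\le s\le1$. Since $\Phi$ gains one derivative, $w=(\xi,Z[\xi])$ is smooth. It solves
$$
\xi_t=\partial_a\big(\phi(X_a)\big)+sf_1(w),\qquad Z_t=f_2(w),\qquad w(0)=(s\xi_0,Z_0). \tag{11}
$$

*Step 2: the maximum principle.* Give $\mathbb R^2$ the maximum norm. The maps $(sf_1,f_2)$ vanish at $0$ and have a common Lipschitz constant $L_0$. By (11) and its derivatives in $a$ and $t$, each of $y=w,\ w_a,\ w_t$ satisfies
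$$
\big|\,\partial_ty-(A\,\partial_a^2y_1+B\,\partial_ay_1,\ 0)\,\big|\le L_0|y|, \tag{12}
$$
where $A=\phi'(X_a)>0$, and $B=0$ for $y=w$ while $B=A_a$ in the other two cases.

It follows that $e^{-(L_0+1)t}|y|$ attains its maximum over $Q$ at $t=0$. Otherwise it has a positive maximum at a point with $t>0$. At that point $|y|=z$ for one of the functions $z=\pm y_1,\pm y_2$, and
$$
z_a=0,\qquad z_{aa}\le0,\qquad z_t\ge(L_0+1)z.
$$
But then (12) gives $z_t\le L_0z$, a contradiction.

At $t=0$ we have $X_a=1+s\xi_0'\ge m\ge\delta$. So the initial values of $w$, $w_a$ and $w_t$ are bounded independently of $s$, $\delta$ and $\phi$. Using (11) once more, we get
$$
|w|,\ |w_a|,\ |w_t|,\ \big|\partial_a\big(\phi(X_a)\big)\big|\ \le K\quad\text{on }Q, \tag{13}
$$
with $K$ independent of $s$, $\delta$ and $\phi$.

*Step 3: the truncation is inactive.* Fix $\delta=\min\{m,\ \varepsilon/(\varepsilon+K)\}$. At each time, $X_a=1$ somewhere because $\xi$ is periodic. So (13) gives
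$$
\phi(X_a)\ge\phi(1)-K=-\varepsilon-K\ge\phi(\delta).
$$
Hence $X_a\ge\delta$ and $\phi(X_a)=-\varepsilon/X_a$ on $Q$. Now (13) also gives $|\xi_{aa}|\le K(1+K)^2/\varepsilon$.

The bounds on $\xi,\xi_a,\xi_t,\xi_{aa}$ bound $\xi$ in $\mathcal H^{3/2}$. For the Hölder continuity of $\xi_a$ in time, apply Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ to $g=\xi(t)-\xi(t')$.

By the Leray–Schauder theorem, $\Phi$ has a fixed point. It solves (11) with $s=1$ and $X_a\ge\delta$, which is (1). ∎

**Proof of the Theorem.** Lemma 3 gives a smooth solution with $X_a>0$ on every $[0,T]$. By (9), every such solution is the limit of the scheme with $1/r=\lceil1/h\rceil$. So it is unique, and the solutions for different $T$ patch together to a global one.

Now apply (9) and (10) on $[0,T+1]$. The linear interpolant of the values $w(t_n)$ differs from $w$ by $O(h^2)$ in the sup norm, so both error bounds follow. ∎

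## 6. Complement: other noise profiles

**Proposition.** *Let $N$ be any bounded measurable 1-periodic function with $\int_0^1N=0$ and $\int_0^1N^2=1$. Then the Theorem holds with $\sqrt h+r^2/h$ in place of $h+r^2/h$. If also $\int_0^1N^3=0$, it holds unchanged.*

*Proof.* The form of $N$ was used only to prove (6). Write $a=r(k+\theta)$ with $k\in\mathbb Z$ and $0\le\theta<1$, and put $x_\theta=x-\sigma N(\theta)$. Then $W(a)+\sigma N_r(a)\le x$ if and only if $k\le u(x_\theta)/r-\theta$. With $\psi(z)=\lfloor z\rfloor-z+\frac12$, counting these $k$ gives
$$
\hat u(x)=r\int_0^1\Big(\Big\lfloor\frac{u(x_\theta)}r-\theta\Big\rfloor+1\Big)d\theta
=\int_0^1\Big[u(x_\theta)+r\,\psi\Big(\frac{u(x_\theta)}r-\theta\Big)\Big]d\theta .
$$
Since $\psi$ is 1-periodic with mean zero, $\hat u$ has the primitive
$$
\hat U(x)=\int_0^1\Big[U(x_\theta)+\int_x^{x_\theta}r\,\psi\Big(\frac{u(y)}r-\theta\Big)dy\Big]d\theta .
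$$
The function $a\mapsto r\psi(a/r-\theta)$ has a primitive bounded by $r^2$. So the inner integral is $O(r^2)$, by the same integration by parts as in Lemma 2.

Taylor expansion of $U(x_\theta)$ now gives (6) with remainder $O(\sigma^3+r^2)$, or $O(\sigma^4+r^2)$ if $\int_0^1N^3=0$. In the first case, the bound on $R_n$ in (7) becomes $C(h^{3/2}+r^2)$. The rest of the proof is unchanged. ∎
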